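\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Flag-transitive $2$-designs with $\lambda=2$]{The flag-transitive $2$-$(v,k,2)$ designs of semilinear $1$-dimensional type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
The classification of the flag-transitive $2$-$(v,k,2)$ designs leaves out the groups contained in $A\Gamma L_1(v)$. We show that the designs admitting such a group fall into five types, according to the shape of their blocks, and that each type is infinite. A block size divisible by $4$ occurs if and only if it is a power of $2$. An even block size up to $10^4$ occurs if and only if it is a power of $2$ or twice a power of $3$. For $k=4$ and $k=6$ we find all the values of $v$. We also show that a biplane of this kind with $v>16$ has a prime number of points, unless $v=p^d$ and some odd prime $\ell$ satisfies $\ell\mid d$ and $\ell^2\mid k$.
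\end{abstract}

\maketitle

\section{Introduction and main result}

A $2$-$(v,k,\lambda)$ \emph{design} $\D$ consists of $v$ points and a set of $k$-subsets, the \emph{blocks}, such that any two points lie in exactly $\lambda$ blocks. We always assume that $2<k<v$. Each point lies in $r=\lambda(v-1)/(k-1)$ blocks, and $r\geq k$. The design is \emph{symmetric} if $r=k$, and a symmetric design with $\lambda=2$ is a \emph{biplane}. A \emph{flag} is an incident point-block pair. A group $G\leq Aut(\D)$ is \emph{flag-transitive} if it is transitive on the flags.

The classifications of flag-transitive designs share one exception, namely $G\leq A\Gamma L_1(v)$. This is so for $\lambda=1$ \cite{BDDKLS} and for $(r,\lambda)=1$ \cite{Aetal}. For $\lambda=2$, O'Reilly Regueiro \cite{ORR} studied the biplanes, and Devillers, Liang, Praeger and Xia \cite{DLPX} reduced the non-symmetric case to almost simple and affine groups. For the almost simple groups see \cite{MZZZ} and the references in \cite{LM}. Liang and Montinaro \cite{LM} treated the affine groups, and case (1) of their Theorem 1.1 is the unresolved case $G\leq A\Gamma L_1(v)$. The same exception remains for the symmetric designs with $\lambda$ prime \cite{ABDM}.

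This paper deals with that case. Let $F=GF(v)$ with $v=p^d$ and $p$ prime. We denote by $T$ the translation group of $F$ and by $\mu_n$ the subgroup of order $n$ of $F^*$.

\begin{theorem}\label{main}
Let $\D$ be a $2$-$(v,k,2)$ design admitting a flag-transitive automorphism group $G\leq A\Gamma L_1(v)$. Then $G=T:G_0$, and exactly one of the following holds for a suitable block $B$:
\begin{enumerate}
\item $k=p^t$ with $t\geq2$ and $t\mid d$, $d$ is even, and $B$ is a $GF(p)$-subspace of $F$;
\item $p=3$, $k=2\cdot3^t$ with $t\geq1$, $k-1\mid v-1$, and $B=W\cup(W+y)$ for a $GF(3)$-subspace $W$;
\item $p\geq5$, $k=4$, $d$ is even, and $B=\{\pm b,\pm b'\}$;
\item $p\neq3$, $k=2\cdot3^aw$ with $a\geq1$, each prime divisor of $w$ is $1$ modulo $4$, and $B$ is a union of cosets of $\mu_{3w}$. If $2^f$ is the $2$-part of the order of a flag stabilizer, then $v=s^{2^{f+1}}$ with $s\equiv1\pmod3$, and one of the following holds:
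\begin{enumerate}
\item $w=1$ and $s\equiv-1\pmod{k-1}$;
\item $w>1$, $f\geq1$ and $k>10^4$;
\end{enumerate}
\item $k$ is odd, $k(k-1)\mid2(v-1)$, and $B$ is a union of cosets of $\mu_c$, where $c\mid k$, $c$ and $k$ have the same prime divisors, and $k/c$ divides $d$.
\end{enumerate}
In (3)--(5) we have $G_B\leq G_0$.
\end{theorem}

We call $(v,k)$ \emph{realizable} if there is a design as in Theorem \ref{main} with these parameters. Each of the five cases contains infinitely many designs.

\begin{theorem}\label{exist}
The following hold:
\begin{enumerate}
\item Given $p$ and $t\geq2$, the pair $(p^d,p^t)$ is realizable for all sufficiently large even $d$ divisible by $t$.
\item Given $t\geq1$, the pair $(3^d,2\cdot3^t)$ is realizable whenever $2\cdot3^t-1$ divides $3^d-1$ and the odd part of $d$ is sufficiently large.
\item $(v,4)$ is realizable if and only if the prime power $v$ is a square, $3\nmid v$ and $v\neq4,25,169$.
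\item $(p^d,6)$ is realizable if and only if $p\equiv\pm2\pmod5$ and $4\mid d$, or $p\equiv4\pmod{15}$ and $2\mid d$. For each $a\geq1$, case (4a) of Theorem \ref{main} occurs for infinitely many $v$.
\item For each odd prime $k$, the pair $(v,k)$ is realizable for infinitely many primes $v$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{spec}
Suppose that $4\mid k$, or that $k$ is even and $4\leq k\leq10^4$. Then $(v,k)$ is realizable for some $v$ if and only if $k=2^t$ or $k=2\cdot3^t$ for some $t$. In that case there are infinitely many such $v$.
\end{corollary}

The last result is a partial analogue for biplanes of Kantor's theorem \cite{Ka87} that a non-Desarguesian flag-transitive projective plane has a prime number of points.

\begin{theorem}\label{bip}
Let $\D$ be as in Theorem \ref{main} and symmetric, with $(v,k)\neq(4,3),(16,6)$. Then $k\equiv1\pmod4$ and one of the following holds:
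\begin{enumerate}
\item $v$ is prime, and $\D$ is isomorphic to the development of $\mu_k$;
\item there is an odd prime $\ell$ with $\ell\mid d$ and $\ell^2\mid k$.
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item[-] The examples with $k=6$ and $v=16,81$ recorded in \cite{LM} have the smallest parameters in Theorem \ref{exist}(4). For $k$ even we know of no earlier general restriction on $k$ beyond divisibility and \cite[Corollary 2.6]{LM}. For $r$ odd, case (5) overlaps with the results of Biliotti, Montinaro and Rizzo \cite{BM,BMR}.
\item[-] Theorem \ref{main} determines the shape of the blocks, and Lemma \ref{crit} says which blocks of that shape give a design. This falls short of a list up to isomorphism. We also do not decide whether case (4b) occurs, which odd $k$ other than prime powers occur, or whether there is a flag-transitive biplane with $v>37$. The last question contains the case $\lambda=2$ of the open problem on cyclotomic difference sets \cite{Xia}.
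\item[-] Our proofs do not depend on the lists in \cite{LM}, whose April 2024 version needs two amendments; see Remark \ref{amend}.
\end{itemize}

\subsection{Structure of the paper and outline of the proof}
Section \ref{prel} contains the main tool, Lemma \ref{count}. It shows that the number of points of a block which, together with a given point, are fixed by a group of field automorphisms of a given order divides $k-1$. The examples are constructed in Section \ref{exs}. Section \ref{nonsemi} treats the case where a non-trivial translation fixes a block. In Section \ref{semi} we treat the opposite case by computing the numbers of Lemma \ref{count} a second time, inside the block stabilizer. The proofs of Theorems \ref{main} and \ref{exist} are completed there. Section \ref{symm} deals with the biplanes.

\section{Preliminaries}\label{prel}

Except in Section \ref{exs}, $\D$ and $G$ are as in Theorem \ref{main}. We identify $F^*$ with $GL_1(v)$ and put $H=G_0\cap F^*$, so that $|G_0:H|$ divides $d$. We fix a flag $(b,B)$ and put $K=G_B$ and $S=G_{b,B}$. Thus $|K|=k|S|$ and $|G_0|=r|S|$. The $\ell$-part of an integer $n$ is $n_\ell$. We use repeatedly that if a prime $\ell$ divides $q-1$, then $n_\ell$ divides $(q^n-1)/(q-1)$.

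\begin{lemma}\label{trans}
$T\leq G$.
\end{lemma}

\begin{proof}
Suppose that $U=G\cap T$ is proper in $T$. The image of $G\cap AGL_1(v)$ in $F^*$ preserves $U$ and is semiregular on the non-zero elements of $T/U$. Its order is therefore less than $|T:U|$, and $vr\leq|G|<vd$. But $r\geq k$ gives $r^2>2v\geq2^{d+1}>d^2$, a contradiction.
\end{proof}

\begin{lemma}\label{h90}
Let $P\leq G$ have order $m$ and meet $AGL_1(v)$ trivially. Then $v=s^m$, and $P$ is conjugate under $AGL_1(v)$ to the group generated by $x\mapsto x^s$. The conjugating element can be taken in $F^*$ if $P$ fixes $0$. Moreover, $m$ divides $2|S|$.
\end{lemma}

\begin{proof}
The group $P$ embeds in $Aut(F)$, so the first two statements are the multiplicative and additive forms of Hilbert's Theorem 90. Hence $P$ fixes two points. As $\lambda=2$, a subgroup of index at most $2$ in $P$ fixes a flag.
\end{proof}

In particular, the stabilizer of two points is cyclic. For $m$ dividing the order of some two-point stabilizer, let
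\[
\nu(m)=\bigl|\{y\in B\setminus\{b\}: m\text{ divides }|G_{b,y}|\}\bigr| .
\]

\begin{lemma}\label{count}
Let $v=s^m$ and $U_m=\mu_{(v-1)/(s-1)}$. Then
\[
\nu(m)=\frac{k-1}{|U_m:U_m\cap H|}.
\]
If $m$ is even, then $\nu(m)$ divides $\nu(m/2)$, and the quotient divides $s+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{h90} we may assume that $G_0$ contains $x\mapsto x^s$. The subgroups of order $m$ of $G_0$ meeting $H$ trivially correspond bijectively to their generators $x\mapsto hx^s$ with $h\in U_m\cap H$. Each of them fixes $s-1$ non-zero vectors. No non-zero vector is fixed by two of them, since its stabilizer in $G_0$ is cyclic. Thus the set $\Omega$ of all $x\neq0$ with $m\mid|G_{0,x}|$ has size $(s-1)|U_m\cap H|$.

Counting the incidences between $\Omega$ and the blocks through $0$ gives $2|\Omega|=r\nu(m)$, and the formula follows. The last statement holds because $U_{m/2}$ has index $s+1$ in $U_m$.
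\end{proof}

\begin{lemma}\label{scal}
If a prime $\ell$ divides $p-1$ but not $k-1$, then $(p-1)_\ell$ divides $|H|$. In particular, if $k$ is even, then $G$ contains $\rho_{x,y}:z\mapsto x+y-z$ for all $x\neq y$.
\end{lemma}

\begin{proof}
We have $|H|_\ell\geq r_\ell/d_\ell\geq(v-1)_\ell/d_\ell\geq(p-1)_\ell$. So $-1\in H$ if $k$ is even and $p$ is odd. If $p=2$, then $\rho_{x,y}\in T$.
\end{proof}

The map $\rho_{x,y}$ is an involution interchanging $x$ and $y$. It commutes with every element of $G$ preserving $\{x,y\}$.

\section{Examples}\label{exs}

A \emph{class of index $N$} is a coset of the subgroup of index $N$ in $F^*$. If $v=s^2$, then $\sigma$ denotes $x\mapsto x^s$. We choose base blocks with prescribed classes, as in Wilson \cite{Wi}, and we find them by Weil's bound, as is done for block-transitive linear spaces in \cite{DL}.

\begin{lemma}\label{crit}
Let $G=T:G_0\leq A\Gamma L_1(v)$, and let $B$ be a $k$-subset containing $0$ on which $G_B$ is transitive. Then $G$ is flag-transitive on $(F,B^G)$, and this is a $2$-$(v,k,2)$ design if and only if $|B\cap\Omega|\,|B^{G_0}|=2|\Omega|$ for each $G_0$-orbit $\Omega\subseteq F^*$.
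\end{lemma}

\begin{proof}
The members of $B^G$ through $0$ form $B^{G_0}$, and each point of $\Omega$ lies in $|B\cap\Omega|\,|B^{G_0}|/|\Omega|$ of them (cf. \cite[1.2.6]{Demb}).
\end{proof}

We call $\Omega$ \emph{long} if $|\Omega|=|G_0|$ and \emph{short} if $|\Omega|=|G_0|/2$. Suppose that all orbits are long or short, and that $B$ meets each long orbit twice and each short orbit once. Then $\lambda=2/|G_{0,B}|$. So $\lambda=2$ as soon as some two points lie in two distinct blocks.

The next lemma is a form of Kantor's inflation trick \cite{Ka93}.

\begin{lemma}\label{infl}
Suppose that $(v,k)$ is realized with $G_0=H\langle\varphi\rangle$, where $\varphi\in Aut(F)$ and $H$ has index $N$ in $F^*$. If $(n,N)=1$, then $(v^n,k)$ is realizable.
\end{lemma}

\begin{proof}
Let $H'$ have index $N$ in $GF(v^n)^*$, and let $\varphi'$ extend $\varphi$. Then $H'\cap F=H$ and $H'F^*=GF(v^n)^*$. So the group $G'$ generated by $H'$, $\varphi'$ and the translations is transitive on the lines of $AG_n(v)$, and the stabilizer of the line $F$ induces $G$ on it. The $G'$-images of a block form the required design.
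\end{proof}

We quote Weil's bound in the following form, see \cite[Section 2]{Wan}.

\begin{lemma}\label{weil}
Let $v=s^m$, and let $\theta_1,\dots,\theta_n\in F$ have degree $m$ and be pairwise non-conjugate over $GF(s)$. For non-trivial characters $\chi_i$ of $F^*$, put $\Sigma=\sum_{x\in GF(s)}\prod_i\chi_i(x+\theta_i)$. Then $|\Sigma|\leq(mn-1)\sqrt s$. If $\prod_i\chi_i$ is trivial on $GF(s)^*$, then $|1+\Sigma|\leq(mn-2)\sqrt s$.
\end{lemma}

By the orthogonality of characters, for any classes $C_1,\dots,C_n$ of index $N$,
\begin{equation}\label{cls}
\bigl|\{x\in GF(s):x+\theta_i\in C_i\text{ for all }i\}\bigr|\geq s/N^n-mn\sqrt s .
\end{equation}

We need one more consequence. Let $v=s^2$, let $\chi$ have order $N\mid s+1$, and let $\gamma\in F^*$ with $\gamma^{s+1}\neq1$. For $i,j$ modulo $N$ put
\[
\Sigma_{ij}=\sum_{b\in F^*/GF(s)^*}\chi^i(b)\chi^j(b+\gamma b^s).
\]
The map $b\mapsto b+\gamma b^s$ is a $GF(s)$-linear bijection. As representatives take $b=1$ and $b=x+\theta$, where $x\in GF(s)$ and $\theta\notin GF(s)$ is fixed. Then $b+\gamma b^s=(1+\gamma)(x+\theta')$ with $\theta'\notin GF(s)\cup\{\theta,\theta^s\}$. Hence, for $i,j\neq0$,
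\begin{equation}\label{proj}
\Sigma_{00}=s+1,\qquad \Sigma_{i0}=\Sigma_{0j}=0,\qquad|\Sigma_{ij}|\leq2\sqrt s .
\end{equation}

\subsection{The infinite families}

\begin{example}\label{ex1}
Let $t\geq2$ be a proper divisor of the even number $d$, and let $H$ have index $N=(p^t-1)/(p-1)$. Let $W$ be a $t$-dimensional subspace containing $1$ which meets each class of index $N$ in the non-zero vectors of one $1$-space, and suppose that $W^\sigma\neq W$. Then $W$ and $G_0=H\langle\sigma\rangle$ give a flag-transitive $2$-$(p^d,p^t,2)$ design. Such a $W$ exists if $d$ is large.
\end{example}

\begin{proof}
Since $GF(p)^*\leq H$, both $\{hW:h\in H\}$ and $\{hW^\sigma:h\in H\}$ are spreads. If $W^\sigma=hW$, then $h^{-1}\in W\cap H=GF(p)^*$ and $W^\sigma=W$. So the two spreads are disjoint, and $\lambda=2$.

To find $W$, start from $W_1=GF(p)$. Let $W_{j+1}=\langle W_j,x\rangle$, where the elements of $x+W_j$ lie in distinct classes not yet used. By (\ref{cls}) with $m=1$, the number of choices at each step is at least a constant multiple of $v$. At the last step at most $p^t\sqrt v$ of them have $x^\sigma\in\langle W_{t-1},x\rangle$.
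\end{proof}

\begin{example}\label{ex2}
Let $t\geq1$ and $N=2\cdot3^t-1$. The order $o$ of $3$ modulo $N$ is even. If $d$ is a large odd multiple of $o$ and $H$ has index $N$, then $G_0=H\langle\sigma\rangle$ gives a flag-transitive $2$-$(3^d,2\cdot3^t,2)$ design.
\end{example}

\begin{proof}
As $N\equiv5\pmod{12}$, the Jacobi symbol $(3/N)$ is $-1$, so $o$ is even. Since $o\nmid d/2$, the map $\sigma$ acts non-trivially on the $N$ classes and fixes at most $N/3$ of them. The fixed classes are the short orbits. The other classes pair off into at least $N/3\geq(3^t-1)/2$ long orbits. Note that $-1\in H$.

As in Example \ref{ex1}, there is a $t$-dimensional subspace $W$ whose $1$-spaces lie in distinct long orbits. There remain $3^t$ classes outside these orbits. By (\ref{cls}) there is a $y$ such that $W+y$ meets each of them once. The set $B=W\cup(W+y)$ meets each long orbit twice and each short orbit once. Its stabilizer contains $\rho_{0,y}$ and the translations by $W$, so it is transitive on $B$. Finally, $W$ lies in the distinct blocks $B$ and $B-y$.
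\end{proof}

\begin{example}\label{ex3}
Let $u=3^{a-1}$, $k=6u$ and $N=k-1$. Let $q$ be a prime power with $q\equiv-1\pmod N$ and $q\equiv1\pmod3$, and with $q\not\equiv1\pmod9$ if $a>1$. If $q$ is large, there is a flag-transitive $2$-$(q^{2u},k,2)$ design.
\end{example}

\begin{proof}
Put $s=q^u$ and $v=s^2$. Let $\gamma\in GF(s)$ have order $3u$, and let $g:x\mapsto\gamma x^{q^2}$. Then $g$ commutes with $\sigma$, and $g^u$ is a scalar $\omega$ of order $3$. So $K=\langle g,\sigma\rangle$ is cyclic of order $k$, and $K\cap F^*=\mu_3$.

Let $H$ and $A$ have index $uN$ and $N$ in $F^*$. Then $A=H\langle\gamma\rangle$, and $G_0=HK$ has order $2|A|$. The map $g$ fixes each coset of $A$. It permutes the $H$-cosets inside it as $i\mapsto q^2i+1$ permutes $\mathbb Z/u$, that is, in a single cycle. The map $\sigma$ inverts $F^*/A$. Thus $A$ is a short orbit, and there are $(k-2)/2$ further orbits, all long.

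For $x\in K$ put $f_x(b)=b^x-b$. Since $-1\in H$, the vectors $f_x(b)$ and $f_{x^{-1}}(b)$ lie in the same $G_0$-orbit. Also $f_\sigma(b)^2\in GF(s)$ and $GF(s)^*\leq A$, so $f_\sigma(b)\in A\cup\{0\}$. Let $X$ contain one element of each pair $\{x,x^{-1}\}$ in $K\setminus\langle\sigma\rangle$, with $\omega\in X$. Suppose that
\begin{equation}\label{need}
\text{the $(k-2)/2$ vectors $f_x(b)$, $x\in X$, lie in distinct long orbits.}
\end{equation}
Then $b\notin GF(s)$, since $(\omega-1)b\notin A$. So $B=b^K$ has size $k$, and $B-b$ meets the orbits as required.

The blocks $B$ and $B^\rho$, where $\rho=\rho_{b,\omega b}$, contain $b$ and $\omega b$. If they were equal, then $T_B$ would contain $[\rho,\omega]\neq1$. Being $\mu_3$-invariant, $T_B$ would be a $p$-group of order at least $4$ dividing $k$, which is impossible as $p\neq3$. Hence $\lambda=2$.

It remains to achieve (\ref{need}). Regard the conjugates $f_x^{q^l}$, for $x\in X$ and $0\leq l<2u$, as linear forms in $b,b^q,\dots,b^{q^{2u-1}}$. Those of $f_\omega$ involve one variable each. The others are conjugates of forms $\gamma_xb^{q^i}-b$ with $0<i<2u$. Comparing coefficients shows that $f_x^{q^l}$ is proportional to $f_y$ only if $l=0$ and $y=x$, or if $y=x^{-1}$. So all these forms are pairwise non-proportional.

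We now choose $b_1,b_2\in F$ such that all $f_x(b_1)$ are non-zero and all conjugates of the elements $\theta_x=f_x(b_2)/f_x(b_1)$ are distinct. This is possible for large $q$, as it requires only that a non-zero polynomial of bounded degree in the $GF(q)$-coordinates of $b_1,b_2$ does not vanish. For $b=zb_1+b_2$ with $z\in GF(q)$ we have $f_x(b)=f_x(b_1)(z+\theta_x)$, and (\ref{cls}) yields (\ref{need}).
\end{proof}

The base block of the next example is that of the generalized Netto systems \cite{Wi,Ka93}.

\begin{example}\label{ex4}
Let $k$ be an odd prime. For infinitely many primes $v$, the block $\mu_k$ and the subgroup $G_0$ of index $(k-1)/2$ in $F^*$ give a flag-transitive $2$-$(v,k,2)$ design.
\end{example}

\begin{proof}
Let $L$ be the field of the $k(k-1)$-th roots of unity over $\mathbb Q$, and let $\zeta\in L$ have order $k$. A prime of $L$ above $k$ has residue field $GF(k)$ and uniformizer $1-\zeta$. Taking the leading coefficient with respect to $1-\zeta$ defines a homomorphism $\psi:L^*\to GF(k)^*$. It kills the $(k-1)$-th powers and satisfies $\psi(1-\zeta^i)=i$ for $0<i<k$.

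Identify $GF(k)^*$ with the $(k-1)$-th roots of unity in $L$. By Kummer theory, some automorphism over $L$ multiplies each $(1-\zeta^i)^{1/(k-1)}$ by $\psi(1-\zeta^i)$. By Chebotarev's theorem it is the Frobenius element of infinitely many primes of $L$ of degree $1$.

In their residue fields $GF(v)$ we have $v\equiv1\pmod{k(k-1)}$, and the elements $1-\zeta^i$ lie in distinct classes of index $k-1$. Hence $\mu_k\leq G_0$, and $\mu_k-1$ meets each $G_0$-orbit twice. The stabilizer in $G$ of the block $\mu_k$ meets $T$ trivially. It is therefore cyclic and equal to $\mu_k$, so $\lambda=2$.
\end{proof}

\subsection{Block sizes $4$ and $6$}

For a prime power $s\equiv1\pmod3$, let $Y(s)$ be the set of $y\in GF(s)$ such that $1$, $y$ and $1-y$ lie in three distinct cubic classes. Let $\chi$ be a cubic character of $GF(s)$. For $y\neq0,1$ the indicator function of $Y(s)$ is $\frac19\sum_{i,j}A_{ij}\chi^i(y)\chi^j(1-y)$, where $A_{ij}=2$ if $i\equiv j\pmod3$ and $A_{ij}=-1$ otherwise. A Jacobi sum of two non-trivial characters with non-trivial product has modulus $\sqrt s$. So, with $\eta$ the quadratic character for $s$ odd,
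\begin{equation}\label{jac}
9|Y(s)|\geq2s+2-4\sqrt s,\qquad 9\Bigl|\sum_{y\in Y(s)}\eta(y)\Bigr|\leq8\sqrt s .
\end{equation}

\begin{example}\label{ex5}
If $v=s^2$, $3\nmid v$ and $v\neq4,25,169$, then $(v,4)$ is realizable.
\end{example}

\begin{proof}
Let $H$ have index $3$. Except for $v=16$ we take $G_0=H\langle\sigma\rangle$.

Let $p=2$. By Example \ref{ex1} it suffices to find $x\in Y(v)$ with $x^s\neq x,x+1$. We have $|Y(v)|\geq2(s-1)^2/9$, which exceeds $2s$ for $s\geq16$. For $s=8$ it exceeds $8$, and $GF(8)$ consists of cubes. For $v=16$, let $g^4=g+1$, $W=\{0,1,g,g^4\}$ and $G_0=\mu_5:Aut(F)$. The $G_0$-orbits have lengths $5$ and $10$, and $W$ meets them in one and two points. Since $x\mapsto x^4$ fixes $W$, we get $\lambda\leq2$. Since $x\mapsto x^2$ fixes $1$ and moves $W$, we get $\lambda=2$.

Now let $p$ be odd. We take $B=\{\pm b,\pm b'\}$. Then $b$ and $b'$ lie in the distinct blocks $B$ and $B+b+b'$, so it suffices to examine $B+b=\{0,2b,b+b',b-b'\}$.

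Suppose that $s\equiv2\pmod3$. Then $H$ is a short orbit containing $GF(s)^*$, and its complement is a long orbit. Choose $\gamma\in H$ with $\gamma^{s+1}=-1$, and put $g:x\mapsto\gamma x^s$ and $b'=b^g$. Then $g^2=-1$, $B=b^{\langle g\rangle}$ and $(b-b')^g=b+b'$. So we need $b\in H$ and $b+\gamma b^s\notin H$. By (\ref{proj}) there are at least $(2s+2-8\sqrt s)/9$ such $b$ modulo $GF(s)^*$, and this is positive for $s\geq17$. For $s=11$ take $b=1$ and $\gamma=4-4i$, where $i^2=-1$. Here $\gamma^2=i$ and $(1+\gamma)^4=10+6i\notin GF(11)$.

Suppose that $s\equiv1\pmod3$. Then the three classes are short orbits. Take $b'=b^s$. Up to a factor in $GF(s)^*$, we have $b=1+\theta$ with $y=\theta^2$ a non-square of $GF(s)$, and $B+b=\{0,2b,2,2\theta\}$. The norms of $b$, $1$ and $\theta$ are $1-y$, $1$ and $-y$. So $B$ gives a design if and only if $y\in Y(s)$. By (\ref{jac}), the set $Y(s)$ contains a non-square if $s+1>6\sqrt s$, hence if $s\geq37$. For $s=7,19,25,31$ take $y=3,\ 14,\ 4+2\sqrt2,\ 6$, respectively.
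\end{proof}

\begin{example}\label{ex6}
If $j\geq1$ and $s$ is a prime power with $s\equiv4\pmod{15}$, then $(s^{2^j},6)$ is realizable. If $4\mid d$, then $(3^d,6)$ is realizable.
\end{example}

\begin{proof}
In all cases $H$ has index $5$ and $G_0=H\langle\sigma\rangle$. By Lemma \ref{infl} we may assume that $j=1$ and $s\neq64$, respectively that $d/4$ is odd.

For $p=3$ use the proof of Example \ref{ex2} with $t=1$. If $d\geq12$, then $v/125>3\sqrt v$ and (\ref{cls}) applies. If $d=4$, let $g^4=1-g$, and take $W=GF(3)g^{16}$ and $y=1$. Then $W+1=\{1,g^{58},g^{73}\}$, and we recover \cite[Example 3.8]{LM}.

For $p\neq3$ use the proof of Example \ref{ex3} with $a=1$. If $\chi$ has order $5$, condition (\ref{need}) reads
\[
\chi(b)\neq1,\qquad\chi(b-\omega b^s)=\chi(b)^{\pm2}.
\]
The number of solutions modulo $GF(s)^*$ is $\frac1{25}\sum_{i,j}A_{ij}\Sigma_{ij}$. Here $A_{00}=8$, and for $i,j\neq0$ we have $A_{ij}=3$ if $i\equiv\pm2j$ and $A_{ij}=-2$ otherwise. By (\ref{proj}) this number is at least $(8s+8-80\sqrt s)/25$, which is positive for $s>100$. There remain $s=4,19,49,79$.

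For $s=4$, let $b^4=b+1$ and $\omega=b^5$. Then $b-\omega b^4=b^3$, as required.

For $s$ odd, let $b=x+\theta$ with $x\in GF(s)$ and $\theta^s=-\theta$. Then $y=x^2/\theta^2$ may be any non-square of $GF(s)$, and $z=b^{s-1}$ satisfies $z+z^{-1}=2(y+1)/(y-1)$. Replacing $b$ by $b-\omega b^s$ replaces $y$ by $-3y$. Put $\Lambda(y)=z^{(s+1)/5}+z^{-(s+1)/5}$. We need $\Lambda(y)$ and $\Lambda(-3y)$ to be the two roots of $X^2+X-1$. This holds for the following values, where $i^2=-1$.
\[
\begin{array}{c|ccc}
s&y&\Lambda(y)&\Lambda(-3y)\\\hline
19&-4&14&4\\
49&1+3i&3+5i&3+2i\\
79&-9&49&29
\end{array}\qedhere
\]
\end{proof}

\begin{remark}\label{amend}
We record two amendments to the April 2024 version of \cite{LM}.

First, the blocks of Example 3.1(2) there are lines of $AG_{d/t}(p^t)$, so that example has $\lambda=1$. Our Example \ref{ex1} provides designs with these block sizes and $\lambda=2$.

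Second, the list for $G\nleq A\Gamma L_1(v)$ omits some sharply $2$-transitive groups. Let $G_0$ be $Z_7\times SL_2(5)\leq GL_2(29)$ or $Z_{29}\times SL_2(5)\leq GL_2(59)$, regular on the non-zero vectors. Let $B$ be an orbit of length $3$ of a subgroup of order $3$ of $G_0$. Then $G_B\leq S_3$. The set $B$ is not collinear, as $p\equiv2\pmod3$, so no point reflection preserves it. Hence $|G_B|=3$, and $B^G$ is a flag-transitive $2$-$(p^2,3,2)$ design.
\end{remark}

\section{The case where $T$ is not block-semiregular}\label{nonsemi}

\begin{proposition}\label{pA}
If $T_B\neq1$, then (1) or (2) of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
The first step is \cite[Corollary 2.6]{LM}. Assume that $0\in B$, and let $W=0^{T_B}$ have order $p^t$. Distinct cosets $W+y\subseteq B$ give distinct blocks $B-y$ containing $W$. So $B=W$ or $B=W\cup(W+y)$. In the latter case $p$ is odd, since otherwise the translation by $y$ would fix $B$.

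Let $B=W$. Then $t\geq2$, because $\lambda=2$. From $p^t-1\mid2(p^d-1)$ we see that $(p^t-1)/(p^{(t,d)}-1)$ divides $2$, and hence $t\mid d$. Thus $r$ is even. If $d$ were odd, a Sylow $2$-subgroup of $G_0$ would lie in $GF(p)^*$ and fix $W$, making $r$ odd. So (1) holds.

Let $B=W\cup(W+y)$. Then $k-1=2p^t-1$ is odd, so it divides $v-1$. It is also coprime to $p-1$, so $GF(p)^*\leq H$ by Lemma \ref{scal}. Each $h\in GF(p)^*$ fixes $W$, and therefore permutes the two blocks $W\cup(W\pm y)$ containing $W$. Hence $h=\pm1$ and $p=3$, which gives (2).
\end{proof}

\section{The case where $T$ is block-semiregular}\label{semi}

In this section $T_B=1$. Then $Z=K\cap AGL_1(v)$ embeds in $F^*$. Let $c=|Z|$.

\begin{lemma}\label{centre}
We may choose $B$ so that $K\leq G_0$ and $Z=\mu_c$. Moreover, $c>1$, $c\mid k$, $k\mid r$, and $k|S|/c$ divides $d$. Each odd prime divisor of $k$ divides $c$, and if $c$ is odd, then $4\nmid k$.
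\end{lemma}

\begin{proof}
Let $\ell$ be a prime not dividing $c$. Lemma \ref{h90}, applied to a Sylow $\ell$-subgroup of $K$, shows that $k_\ell$ divides $2$. This proves the last sentence, and also $c>1$, as $k>2$.

So $Z$ fixes a unique point. This point is fixed by $K$ and does not lie in $B$. After a translation it is $0$. Then $Z=\mu_c$ is semiregular on $B$, and $|K:Z|=k|S|/c$ divides $d$. Finally, $v$ divides the number $vr/k$ of blocks.
\end{proof}

We call the unique fixed point of the stabilizer of a block its \emph{centre}. The blocks with centre $0$ form $B^{G_0}$, and each of them is a union of cosets of $\mu_c$. If $k$ is odd, Lemma \ref{centre} gives case (5) of Theorem \ref{main}. So let $k$ be even from now on, and put $|S|_2=2^f$.

\subsection{The case where $c$ is even}

\begin{proposition}\label{pB}
If $c$ is even, then (3) of Theorem \ref{main} holds.
\end{proposition}

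\begin{proof}
Here $p$ is odd and $B=-B$. Let $B'$ be the second block through $b$ and $-b$. If its centre were not $0$, then $-B'$ would be a third such block. So $B'$ has centre $0$ and contains $b\mu_c$. If $\zeta\in\mu_c\setminus\{\pm1\}$, then $b$ and $\zeta b$ lie in the three blocks $B$, $B'$ and $B+b+\zeta b$. Hence $c=2$, and $k$ is a power of $2$ by Lemma \ref{centre}.

As $K/Z$ is cyclic, $K$ is abelian. So $S$ fixes $B$ pointwise and $K/S$ is regular on $B$. An element mapping the flag $(b,B)$ to $(b,B')$ fixes $0$, and so it fixes $-b$. Thus $|G_{b,-b}|=2|S|$. For $y\in B\setminus\{\pm b\}$, the map $\rho_{b,y}$ interchanges the two blocks through $b$ and $y$. So $|G_{b,y}|=2|S|$ if some element of $K$ interchanges $b$ and $y$, and $|G_{b,y}|=|S|$ otherwise. With $m=2^{f+1}$ we conclude that
\begin{equation}\label{inv}
\nu(m/2)=k-1,\qquad \nu(m)=\text{the number of involutions of }K/S .
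\end{equation}

Suppose that $k\geq8$, and write $K=\langle-1,g\rangle$. If $-1\notin\langle g\rangle$, then $|\langle g\rangle|=k|S|/2$ divides $2|S|$ by Lemma \ref{h90}, which is false. So $K$ is cyclic and $\nu(m)=1$. By Lemma \ref{count}, $k-1$ divides $s+1$, where $v=s^m$. Now $k|S|/2$ divides $d$, so $2m\mid d$ and $s$ is a square. Hence $s+1$ has no prime divisor congruent to $3$ modulo $4$, whereas $k-1\equiv3\pmod4$.

Therefore $k=4$. Then $3\mid v-1$, so $p\geq5$, and $2|S|$ divides $d$.
\end{proof}

\subsection{The case where $c$ is odd}

We begin with a lemma on transitive subgroups of $\Gamma L_1(s)$.

\begin{lemma}\label{dick}
Let $C\leq\Gamma L_1(s)$ be transitive on $GF(s)^*$. Suppose that $H_1=C\cap GF(s)^*$ contains $-1$ and a subgroup $\mu_n$, where $n\geq3$ is odd. Suppose also that for $\zeta,\zeta'\in\mu_n\setminus\{1\}$ we have $(1-\zeta)/(1-\zeta')\in H_1$ only if $\zeta'=\zeta^{\pm1}$. Then $n=3$.
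\end{lemma}

\begin{proof}
Let $C/H_1$ have order $m$ and be generated by the image of $x\mapsto\gamma x^q$, where $s=q^m$. This map permutes the $u=|GF(s)^*:H_1|$ cosets of $H_1$ in a single cycle, acting as $i\mapsto qi+i_0$ on $\mathbb Z/u$. Hence $u\mid m$. Reducing modulo a prime and modulo $4$ gives Dickson's conditions: each prime divisor of $u$ divides $q-1$, and $4\mid u$ implies $4\mid q-1$.

Let $j$ be the order of $q$ in $(\mathbb Z/n)^*/\{\pm1\}$. Then $j\mid m$ and $j\leq(n-1)/2$. Put $E=GF(q^j)$ and $M=(s-1)/(q^j-1)$. The image $\overline E$ of $E^*$ in $GF(s)^*/H_1$ has order $u/(u,M)$. This order divides $j$, since $(m/j)_\ell\mid M$ for each prime $\ell\mid u$.

Put $\delta(\zeta)=\zeta-\zeta^{-1}$ for $\zeta\in\mu_n\setminus\{1\}$. By hypothesis these elements lie in exactly $(n-1)/2$ cosets of $H_1$. Their ratios lie in $E$. Therefore $|\overline E|=j=(n-1)/2$, and $q$ generates a group acting transitively on the pairs $\{\zeta,\zeta^{-1}\}$. Fix $\delta=\delta(\zeta)$. Then the elements $\delta^{q^i-1}$ represent all of $\overline E$, so $y=\delta^{q-1}\in E$ generates $\overline E$.

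Suppose that a prime $\ell$ divides $j$. Then $\ell\mid u$, so $\ell\mid q-1$, and $y$ is not an $\ell$-th power in $E$. Hence its norm $\delta^{q^j-1}=\pm1$ is not an $\ell$-th power in $GF(q)$. This forces $\ell=2$, $q\equiv3\pmod4$ and $q^j\equiv-1\pmod n$. Then $m/j$ and $M$ are even, while $4\nmid u$. So $|\overline E|=j$ is odd, a contradiction. Thus $j=1$ and $n=3$.
\end{proof}

Now let $c$ be odd, so that $k\equiv2\pmod4$. No $\rho_{x,y}$ lies in $K$, and hence $\rho_{x,y}$ always interchanges the two blocks through $x$ and $y$.

By Lemma \ref{h90} we may assume that a Sylow $2$-subgroup $P$ of $K$ is generated by $x\mapsto x^s$, where $v=s^{2^{f+1}}$. For $0\leq j\leq f+1$, let $P_j$ be the subgroup of order $2^j$ of $P$ and let $GF(v_j)$ be its fixed field. We choose $b$ with $P_f\leq S$, and we put
\[
c_j=(c,v_j+1)\quad(j\geq1),\qquad c_*=(c,s-1),\qquad k_j=\frac{k}{c_1\cdots c_j}.
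\]
Then $c=c_*c_1\cdots c_{f+1}$ and $|C_Z(P_j)|=c/(c_1\cdots c_j)$.

\begin{lemma}\label{levels}
For $1\leq j\leq f$ we have $\nu(2^j)=k_j+c_j-2$. Moreover, $\nu(2^{f+1})=c_{f+1}=1$.
\end{lemma}

\begin{proof}
Since $K/Z$ is cyclic, the subgroups of order $2^j$ of $K$ are the $c_1\cdots c_j$ conjugates of $P_j$ under $Z$. Exactly $c_j$ of them contain $P_{j-1}$. If $j\leq f$, each point of $B$ is fixed by exactly one subgroup of order $2^j$ of $K$, so $P_j$ fixes $k_j$ points of $B$.

Let $y\in B\setminus\{b\}$, put $\rho=\rho_{b,y}$, and let $g\in G_{b,y}$ have order $2^j$. The group $\langle g\rangle$ is determined by $y$. If $g$ fixes $B$, then $j\leq f$ and $\langle g\rangle=P_j$. This accounts for $k_j-1$ points $y$.

Otherwise $g\rho\in K$ has order $2^j$ and interchanges $b$ and $y$, and its square generates $P_{j-1}$. Conversely, let $\langle g'\rangle\leq K$ have order $2^j$, contain $P_{j-1}$ and move $b$. Then $g'$ interchanges $b$ with a point $y$, and $g'\rho_{b,y}\in G_{b,y}$ has order $2^j$ and moves $B$. So these points $y$ correspond bijectively to such subgroups. There are $c_j-1$ of them if $j\leq f$, and $c_{f+1}$ if $j=f+1$.

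Finally, $\nu(2^{f+1})=c_{f+1}$ divides $k$, and it divides $k-1$ by Lemma \ref{count}.
\end{proof}

\begin{lemma}\label{three}
We have $c_*\in\{1,3\}$ and $k_f=2\cdot3^a$ for some $a\geq0$.
\end{lemma}

\begin{proof}
Each $G_0$-orbit on $F^*$ meets $B-b$. As $\nu(2^{f+1})=1$, the non-zero vectors whose stabilizer in $G_0$ has order divisible by $2^{f+1}$ form a single orbit. This orbit contains $GF(s)^*$. An element of $G_0$ mapping one point of $GF(s)^*$ to another normalizes $P$, because the stabilizers are cyclic. So $N_{G_0}(P)$ induces a transitive subgroup $C$ of $\Gamma L_1(s)$. Since $P\leq G_0$, the scalars in $C$ form $H\cap GF(s)^*$. This group contains $-1$ and $\mu_{c_*}$.

Suppose that $h(1-\zeta)=1-\zeta'$ with $h\in H$ and $\zeta,\zeta'\in\mu_c\setminus\{1\}$. The two blocks through $0$ and $x=b(1-\zeta')$ are $B-\zeta'b$ and its image under $\rho_{0,x}$. Their centres are $-\zeta'b$ and $b$. The block $hB-h\zeta b$ also contains $0$ and $x$, and its centre is $-h\zeta b$. So $h\zeta=\zeta'$ or $h\zeta=-1$. The first gives $h=1$ and $\zeta'=\zeta$, and the second gives $h=-\zeta'$ and $\zeta'=\zeta^{-1}$. Now Lemma \ref{dick} shows that $c_*\leq3$.

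The group $N=N_K(P_f)$ contains $S$ and is transitive on the $k_f$ points of $B$ fixed by $P_f$. Also $|N\cap Z|=c_*$. For a prime $\ell\geq5$, Lemma \ref{h90} therefore gives $|N|_\ell\leq|S|_\ell$, so $\ell\nmid k_f$. Since $k_f\equiv2\pmod4$, the lemma follows.
\end{proof}

\begin{proposition}\label{pC}
If $k$ is even and $c$ is odd, then (4) of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Put $\kappa=2\cdot3^a$ and $w=c_1\cdots c_f$, so that $k=\kappa w$ and $c=c_*w$. For $j\leq f$ the number $v_j$ is a square. So each prime divisor of $w$ is $1$ modulo $4$.

If $w=1$, then $c=c_*=3$ and $a\geq1$. Moreover, $\nu(2^f)=k-1$ and $\nu(2^{f+1})=1$, so $k-1\mid s+1$ by Lemma \ref{count}.

Let $w>1$, so that $f\geq1$. Let $j$ be maximal with $c_j>1$, and put $x=c_j$ and $n=\nu(2^j)=\kappa+x-2$. A prime $\ell$ dividing $n$ divides $\nu(2^i)$ for $0\leq i\leq j$, by Lemma \ref{count}. Thus $k_0\equiv1\pmod\ell$. If $1\leq i\leq j$ and $k_{i-1}\equiv1$, then $k_ic_i\equiv1$ and $k_i+c_i\equiv2$, so $k_i\equiv c_i\equiv1\pmod\ell$. By induction,
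\begin{equation}\label{dio}
\text{each prime divisor of $n=\kappa+x-2$ divides both $\kappa-1$ and $x-1$.}
\end{equation}
Hence $a\geq1$, and $c_*=3$ by Lemma \ref{centre}.

We bound $k\geq\kappa x$ by means of (\ref{dio}), using that $n>\kappa-1$ and that $x$ has no prime divisor congruent to $3$ modulo $4$.
\begin{itemize}
\item[-] If $\kappa=6$, then $x=5^i-4$ and $x\neq21,121,621$, so $x\geq3121$.
\item[-] If $\kappa=18$, then $x=17^i-16$ and $x\neq273$, so $x\geq4897$.
\item[-] If $\kappa=54$, then $n\geq53^2$, so $x\geq2757$.
\item[-] If $\kappa=162$, then $n\geq7^3$, so $x\geq183$.
\item[-] If $\kappa\geq486$, then $x\neq5,13,17$, since $x-1$ has a prime divisor greater than $3$. So $x\geq25$.
\end{itemize}
In each case $k>10^4$.

Whether or not $w=1$, we have $c_*=3$. Hence $c=3w$, $s\equiv1\pmod3$ and $p\neq3$.
\end{proof}

\begin{remark}
These counts cannot exclude case (4b). For $f=1$ and $k=2\cdot3^5\cdot101\cdot461$, Lemma \ref{levels} gives $\nu(2)=5\cdot97^2$, which does divide $k-1$.
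\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemmas \ref{trans} and \ref{centre} with Propositions \ref{pA}, \ref{pB} and \ref{pC}. The conditions on $p$ and $k$ make the five cases mutually exclusive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} and Corollary \ref{spec}]
Parts (1) and (5) are Examples \ref{ex1} and \ref{ex4}. Part (2) follows from Example \ref{ex2} and Lemma \ref{infl} with $n$ a power of $2$.

For (4), Theorem \ref{main} shows that $k=6$ requires $p=3$ and $4\mid d$, or $v=s^{2^j}$ with $j\geq1$ and $s\equiv4\pmod{15}$. A power $p^i$ is $4$ modulo $15$ exactly when $p\equiv4\pmod{15}$ and $i$ is odd, or $p\equiv2,7,8,13\pmod{15}$ and $i\equiv2\pmod4$. This gives the stated conditions, and Example \ref{ex6} gives the converse. The second statement of (4) follows from Example \ref{ex3} and Dirichlet's theorem.

For (3), by Theorem \ref{main} and Example \ref{ex5} we need only exclude $v=25$ and $v=169$. For these, $S=1$ by Lemma \ref{centre}, and $|G_{b,-b}|=2$. So we may assume that $G_0=H\langle\sigma\rangle$ with $H$ of index $3$.

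Let $v=169$. Then $\nu(2)=3$ by Lemma \ref{count}, so $K$ is a four-group by (\ref{inv}). After conjugating by a scalar, $K=\langle-1,\sigma\rangle$. By the proof of Example \ref{ex5}, the set $Y(13)$ must contain a non-square. However, $Y(13)=\{4,10\}$ consists of squares.

Let $v=25$. Then $\nu(2)=1$, so $K$ is generated by a map $x\mapsto\gamma x^5$ with $\gamma\in H=\mu_8$ and $\gamma^6=-1$. Thus $\gamma=\pm2$. The point $b$ lies in the short orbit $\mu_8$, so $b^5=\pm b$ and $B\subseteq GF(5)b$. Then $B+b$ misses the long orbit, contrary to Lemma \ref{crit}.

The corollary follows from Theorem \ref{main} and parts (1) and (2).
\end{proof}

\section{The symmetric case}\label{symm}

\begin{proof}[Proof of Theorem \ref{bip}]
Here $k(k-1)=2(v-1)$. An automorphism of a symmetric design fixes equally many points and blocks, so $T$ is regular on the blocks.

If $p=2$, then $k-2$ is a square $m^2$ by Sch\"utzenberger's theorem, and $2v=(m^2+m+2)(m^2-m+2)$. Both factors are powers of $2$, so the first is at least twice the second. Hence $m\leq2$ and $v=4$ or $16$.

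So $p$ is odd and $k\equiv0,1\pmod4$. If $4\mid k$, Theorem \ref{main} gives $k=4$ and $d$ even, whereas $v=7$. Thus $k\equiv1\pmod4$ and case (5) holds. If $c<k$, any prime divisor of $k/c$ satisfies (2). Otherwise we may assume that $B=\mu_k$. Then $Aut(F)$ acts on $\D$, and we must show that $d=1$.

Suppose that $v=s^2$. Put $x=(k,s-1)$, $y=(k,s+1)$ and $z=x+y-2$, so that $k=xy$. The map $\sigma$ fixes the $s$ blocks $B+a$ with $a\in GF(s)$, and no others. Those different from $B$ correspond bijectively to the $\sigma$-invariant pairs in $B$. Therefore $s-1=\binom x2+(k-x)/2$, that is, $2(s-1)=xz$. In particular $4\mid z$. Substituting in $k(k-1)=2(s^2-1)$ gives $2y(xy-1)=z(xz+4)$, or equivalently
\[
xJ=4x+6y-8,\qquad\text{where } J=2y^2-z^2\equiv2\pmod{16}.
\]
If $x=1$, then $y^2-4y+3=0$, contrary to $k\geq5$. So $x\geq3$ and $0<J<2y+4$. If $y\geq3x$, then $z\leq4y/3-2$ and $J\geq2y^2/9+16y/3-4>2y+4$. Hence $y<3x$ and $J<22$. Now $J=2$ gives $x=y=1$. The value $J=18$ gives $3y=7x+4$ and then $x^2-76x+67=0$, which has no integer root. So $d$ is odd.

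Suppose that $v=s^\ell$ with $\ell$ an odd prime, and put $x=(k,s-1)$. The field automorphism of order $\ell$ fixes both blocks through any two points of $GF(s)$. So $\mu_x$ is a difference set in $GF(s)$ with $\lambda=2$. Thus $x(x-1)=2(s-1)$ and $x\equiv1\pmod4$.

We claim that $k\equiv x\pmod p$. The elements $1-h$, with $1\neq h\in\mu_k$, meet each coset of $\mu_k$ twice. So their product, which is $k$, lies in $\mu_k$. Likewise $x\in\mu_x\leq\mu_k$. Both $k$ and $x$ are roots of $X^2-X+2$ in $GF(p)$. If they are distinct, then $2=kx\in\mu_k$. As in Lehmer \cite{Le}, consider the involution $(h_1,h_2)\mapsto(h_1/h_2,1/h_2)$ on the solutions of $h_1-h_2=1$ in $\mu_k$. Its only fixed point is $(2,1)$. So the number of solutions is odd, contrary to $\lambda=2$. This proves the claim.

Let $\alpha=(1+\sqrt{-7})/2$, and write $k=2e+1$ and $x=2e_0+1$, so that $e_0$ is even and non-zero. In $\mathbb Z[\alpha]$ the elements $1+e\alpha$ and $1+e_0\alpha$ have norms $v$ and $s$. Neither is divisible by $p$, and by the claim both lie in the prime ideal $(p,\alpha-k)$. So each generates a power of this ideal, and
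\[
(1+e_0\alpha)^\ell=\pm(1+e\alpha).
\]
For $j\geq1$ we have $\alpha^j=u_j\alpha-2u_{j-1}$, where $u_0=0$, $u_1=1$ and $u_{j+1}=u_j-2u_{j-1}$. Comparing the coefficients of $1$ gives
\[
1-2\sum_{j\geq2}\binom\ell je_0^ju_{j-1}=\pm1 .
\]
The left side is $1$ modulo $8$, so the sum vanishes. Dividing it by $\binom\ell2e_0^2$, we obtain
\[
1+\sum_{j\geq3}\binom{\ell-2}{j-2}\frac{2e_0^{\,j-2}}{j(j-1)}\,u_{j-1}=0 .
\]
For $j\geq3$, the fraction $2e_0^{j-2}/(j(j-1))$ has positive $2$-adic valuation. This is a contradiction, and hence $d=1$.
\end{proof}

\end{document}
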